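\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\un}{\mathbf{1}}

\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}[pro]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]

\title{An elementary proof of the Herv\'e--Ledoux formula for the convergence
rate of discrete random walks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $P$ be the kernel of a random walk on $\N$ with identically distributed
bounded increments of negative mean, and let $V(n):=\gamma^n$. Herv\'e and
Ledoux showed that the $V$-geometric rate of convergence of $P$ can be found by
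polynomial elimination. We give a short and self-contained proof of this result,
based on the geometric series of the kernel killed at the boundary. It needs no
quasi-compactness theorem and no separate treatment of multiple roots. The
elimination produces a single polynomial which is always nonzero, whereas the
resultants of the original proof may vanish identically.
\end{abstract}

\section{Introduction}

Let $c,g,d$ be positive integers, and let $(a_k)_{k\in\mathbb Z}$ be a
probability distribution carried by $\{-g,\ldots,d\}$, with $a_{-g}>0$ and
$a_d>0$. Throughout the paper, $P$ is a Markov kernel on $\N=\{0,1,\ldots\}$
such that
\begin{equation}\label{RW}
P(i,j)=0\quad\text{for } i<g,\ j>c,
\qquad\qquad
P(i,j)=a_{j-i}\quad\text{for } i\ge g,\ j\in\N .
\end{equation}
This is a random walk (RW) with identically distributed (i.d.) bounded
increments. We assume that $\sum_k k\,a_k<0$. The function
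$\phi(z):=\sum_k a_kz^k$ then satisfies $\phi(1)=1$ and $\phi'(1)<0$, so there
exist real numbers $\gamma$ with
\[
\gamma>1\qquad\text{and}\qquad \delta:=\phi(\gamma)<1 .
\]
Fix any of them, for instance the minimizer $\widehat\gamma$ of $\phi$ on
$(1,+\infty)$. Set $V(n):=\gamma^n$, and let $\cB_\gamma$ be the Banach space of
complex sequences $f$ with $\|f\|:=\sup_n|f(n)|/V(n)<\infty$. The kernel $P$ is
a bounded operator on $\cB_\gamma$. It is called $V$-geometrically ergodic when
it has an invariant probability $\pi$ with $\pi(V)<\infty$ such that, for some
$\rho\in(0,1)$,
\[
\|P^n-\Pi\|=O(\rho^n),\qquad\text{where }\ \Pi f:=\pi(f)\,\un .
\]
The infimum of these $\rho$ is the \emph{convergence rate} $\rho_V(P)$.

For nearest-neighbour walks, this rate was studied by stochastic monotonicity in
\cite{LT96} and by renewal theory in \cite{RT99,Bax05}. The general case was
solved by Herv\'e and Ledoux \cite[Prop.~3.4, Cor.~4.1 and~4.2]{HL14a} (we follow
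the numbering of the arXiv version). Put
\[
E_\lambda(z):=z^g\big(\phi(z)-\lambda\big),\qquad
\Lambda:=\{\lambda\in\C:\delta<|\lambda|<1\},
\]
and let $\cZ$ be the set of eigenvalues of $P$ on $\cB_\gamma$ that lie in
$\Lambda$. Their theorem has three parts.
\begin{enumerate}[(A)]
\item The number $\eta$ of roots of $E_\lambda$ in the disc $|z|<\gamma$ is the
same for all $\lambda\in\Lambda$, and it is positive. A point $\lambda\in\Lambda$
belongs to $\cZ$ exactly when a nonzero exponential polynomial built on these
roots solves the $g$ boundary equations.
\item The set $\cZ$ is finite, and its points are roots of polynomials which are
computed from the transition probabilities.
\item If $P$ is irreducible and aperiodic, then it is $V$-geometrically ergodic,
with
\begin{equation}\label{rate}
\rho_V(P)=\max\big(\{\delta\}\cup\{|\lambda|:\lambda\in\cZ\}\big).
\end{equation}
\end{enumerate}
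In \cite{HL14a}, Part~(A) comes from a continuity argument on the roots and from
a comparison of the growth of exponential polynomials. Part~(B) uses successive
resultants, one sequence of them for each pattern of multiplicities and each
maximal minor of the boundary system. Part~(C) rests on the quasi-compactness
of $P$, on the value of its essential spectral radius, and on the link between
quasi-compactness and ergodicity. These three results are imported from
\cite{Wu04,GHL11,HL14b}.

This paper derives the three parts from one observation: if the first $g$ rows
of $P$ are replaced by zeros, the resulting operator $Q$ has norm at
most~$\delta$. In Section~\ref{sec-spec}, the series $\sum_n\lambda^{-n}Q^n$
shows that a solution in $\cB_\gamma$ of the interior equations is determined by
its first $g$ values. Part~(A) follows by counting dimensions, with $\eta=g$
(Proposition~\ref{pro-A}). The same series shows that the boundary determinant
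is holomorphic and not identically zero, which gives Part~(B) with one
polynomial (Proposition~\ref{pro-B}). In Section~\ref{sec-rate} it provides
$\pi$, a maximum principle and the spectrum of $P-\Pi$ outside the disc of radius
$\delta$, hence Part~(C) (Proposition~\ref{pro-C}). Three examples follow. In the
last one, the resultant of \cite{HL14a} for simple roots is the zero polynomial,
so that it does not give the finite list of candidates expected there.
Proposition~\ref{pro-B} repairs this point.

The individual tools are not new. Counting roots by Rouch\'e's theorem is routine
in queueing theory (see \cite{CD96}), and the count used here is known as Hersh's
lemma in numerical analysis (see \cite{BLS23}). Our reduction modulo the factor
of $E_\lambda$ that carries the small roots is a form of the ``Frobenius
version'' of the eigenvalue problem for quasi-Toeplitz matrices in
\cite{BIMMR22}. Our determinant is the counterpart of the intrinsic
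Kreiss--Lopatinskii determinant of \cite{BLS23}, whose holomorphy is proved there
by other means. These two works, which develop numerical methods on $\ell^2$, are
the closest ones to Proposition~\ref{pro-A}. Killing a chain on a finite set and
recovering $\pi$ from the chain watched on this set is classical \cite{KSK76},
and related resolvent decompositions appear in \cite{KM03,Bax05}. Finally, the
proof of Proposition~\ref{pro-B} adapts the usual argument that a nonzero
algebraic integer divides a nonzero rational integer. Our contribution is to
combine these ideas into a direct proof of (A)--(C).

Let us finally specify what is taken for granted. We use Rouch\'e's theorem, the
identity theorem, the solution of linear recurrences with constant coefficients,
the fundamental theorem on symmetric polynomials, the existence of an invariant
probability for a finite stochastic matrix, and the spectral radius formula. The
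auxiliary results of \cite{HL14a} on more general Markov kernels are neither used
nor reproved.

\section{Spectral analysis through the killed kernel}\label{sec-spec}

Let $J$ be the multiplication by the indicator function of $\{0,\ldots,g-1\}$,
and set $Q:=(I-J)P$, so that $P=JP+Q$. The kernel $Q$ is nonnegative, and
$QV\le\delta V$ by \eqref{RW}. Hence $\|Q\|\le\delta$. On the connected open set
$\Omega:=\{\lambda\in\C:|\lambda|>\delta\}$, the series
\[
G_\lambda:=\sum_{n\ge0}\lambda^{-n}Q^n=(I-\lambda^{-1}Q)^{-1}
\]
therefore converges in operator norm and is holomorphic in $\lambda$. It tends to
$I$ as $\lambda\to\infty$.

\subsection{From the eigenvalue problem to a $g\times g$ matrix}

For a monic polynomial $S$ of degree $g$, define a $g\times g$ matrix $M_S$ by
reducing the boundary rows of $P$ modulo $S$:
\begin{equation}\label{def-M}
\sum_{j=0}^{c}P(i,j)\,z^j\ \equiv\ \sum_{j=0}^{g-1}M_S(i,j)\,z^j \pmod{S(z)},
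\qquad 0\le i<g .
\end{equation}
Since $S$ is monic, the entries of $M_S$ are real polynomials in the coefficients
of $S$. For $z\in\C$ and $k\ge1$, let $z^{(k)}$ denote the sequence
$n\mapsto(d/dz)^{k-1}z^n$.

\begin{pro}\label{pro-A}
Let $\lambda\in\Omega$. Then $E_\lambda$ has exactly $g$ roots in the disc
$|z|<\gamma$, counted with multiplicity, and none on its boundary. Let
$S_\lambda$ be the monic polynomial with these $g$ roots, and set
$M(\lambda):=M_{S_\lambda}$. The following assertions are equivalent:
\begin{enumerate}[(i)]
\item $\lambda$ is an eigenvalue of $P$ on $\cB_\gamma$;
\item some nontrivial linear combination $f$ of the sequences $z^{(k)}$, where
$z$ is a root of $S_\lambda$ of multiplicity $m_z$ and $1\le k\le m_z$,
satisfies $(Pf)(i)=\lambda f(i)$ for $0\le i<g$;
\item $\Delta(\lambda):=\det\big(\lambda I_g-M(\lambda)\big)=0$.
\end{enumerate}
Moreover
\begin{equation}\label{M-series}
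M(\lambda)(i,j)=\big(PG_\lambda 1_{\{j\}}\big)(i),\qquad 0\le i,j<g .
\end{equation}
\end{pro}

\begin{proof}
On the circle $|z|=\gamma$ we have
$|z^g\phi(z)|\le\gamma^g\delta<|\lambda z^g|$. The first claim follows from
Rouch\'e's theorem.

Let $\theta$ be the shift, $(\theta f)(n):=f(n+1)$, and consider
\[
W:=\{f\in\cB_\gamma:\ (Pf)(n)=\lambda f(n)\text{ for all }n\ge g\},\qquad
W':=\{f\in\C^\N:\ S_\lambda(\theta)f=0\}.
\]
The space $W'$ is defined by a linear recurrence of order $g$. Thus
$f\mapsto(f(0),\ldots,f(g-1))$ is an isomorphism from $W'$ onto $\C^g$, and the
sequences $z^{(k)}$ of (ii) form a basis of $W'$. They lie in $\cB_\gamma$
because $|z|<\gamma$. Since $S_\lambda$ divides $E_\lambda$, and since
$(Pf-\lambda f)(n)=(E_\lambda(\theta)f)(n-g)$ for $n\ge g$, we get $W'\subset W$.
On the other hand, the equations defining $W$ read $Qf=\lambda(f-Jf)$, so that
\begin{equation}\label{key}
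\forall f\in W,\qquad f=G_\lambda Jf .
\end{equation}
As $J$ has rank $g$, this gives $\dim W\le g$. Hence $W=W'$, and (i) is
equivalent to (ii).

Next let $f\in W'$. Substitute $\theta$ for $z$ in \eqref{def-M}, apply both
sides to $f$, and evaluate at $0$:
\begin{equation}\label{bord}
(Pf)(i)=\sum_{j=0}^{g-1}M(\lambda)(i,j)\,f(j),\qquad 0\le i<g .
\end{equation}
So the boundary equations say that $(f(0),\ldots,f(g-1))$ is in the kernel of
$\lambda I_g-M(\lambda)$, and (ii) is equivalent to (iii). Finally, the element
$f$ of $W$ with $Jf=1_{\{j\}}$ is $G_\lambda1_{\{j\}}$ by \eqref{key}. For this
$f$, Equality~\eqref{bord} is \eqref{M-series}.
\end{proof}

\subsection{Elimination of the roots}

For $\lambda\in\C$, let $z_1,\ldots,z_{g+d}$ be all the roots of $E_\lambda$,
repeated according to multiplicity. For each subset $A$ of $\{1,\ldots,g+d\}$
with $g$ elements, put $S_A(z):=\prod_{i\in A}(z-z_i)$, and define
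\[
F(\lambda,t):=\prod_{|A|=g}\Big(t-\det\big(\lambda I_g-M_{S_A}\big)\Big).
\]
This is a real polynomial in $\lambda,t,z_1,\ldots,z_{g+d}$, symmetric in the
$z_i$. The elementary symmetric functions of the $z_i$ are, up to sign, the
coefficients of $E_\lambda/a_d$, which are affine in $\lambda$. Hence
$F\in\R[\lambda,t]$, and $F$ is obtained from the transition probabilities by
finitely many rational operations, without computing any root. Being monic in
$t$, it is not zero. Write
\[
F(\lambda,t)=t^m F_1(\lambda,t)\quad\text{with $m\ge0$ maximal},
\qquad\qquad \cR(\lambda):=F_1(\lambda,0).
\]
By construction, $\cR$ is a nonzero polynomial, and it does not depend on
$\gamma$.

\begin{pro}\label{pro-B}
Every eigenvalue $\lambda\in\Omega$ of $P$ on $\cB_\gamma$ is a root of $\cR$.
In particular $\cZ$ is finite: it consists of the roots of $\cR$ in $\Lambda$
which satisfy Condition~(ii), or equivalently (iii), of Proposition~\ref{pro-A}.
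\end{pro}

\begin{proof}
By \eqref{M-series}, $M(\cdot)$ is holomorphic on $\Omega$ and bounded at
infinity. So $\Delta$ is holomorphic, and it is not identically zero since
$\Delta(\lambda)\sim\lambda^g$ as $\lambda\to\infty$. For each
$\lambda\in\Omega$, the polynomial $S_\lambda$ is one of the $S_A$, whence
\[
\Delta(\lambda)^m\,F_1\big(\lambda,\Delta(\lambda)\big)
=F\big(\lambda,\Delta(\lambda)\big)=0 .
\]
As $\Omega$ is connected, the identity theorem gives
$F_1(\lambda,\Delta(\lambda))=0$ on the whole of $\Omega$. At an eigenvalue we
have $\Delta(\lambda)=0$, and this equality becomes $\cR(\lambda)=0$.
\end{proof}

\section{Convergence rate of the random walk}\label{sec-rate}

\begin{pro}\label{pro-C}
If $P$ is irreducible and aperiodic, then $P$ is $V$-geometrically ergodic and
$\rho_V(P)$ is given by \eqref{rate}.
\end{pro}

The proof uses two standard facts, both of which can be read off from
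\eqref{key}.

\begin{lem}\label{lem}
\begin{enumerate}[(a)]
\item $P$ has an invariant probability $\pi$ such that $\pi(V)<\infty$.
\item Let $P$ be irreducible and aperiodic. If $Pf=\lambda f$ with
$f\in\cB_\gamma\setminus\{0\}$ and $|\lambda|\ge1$, then $f$ is constant.
\end{enumerate}
\end{lem}

\begin{proof}
The kernel $G_1$ is nonnegative, and \eqref{key} with $\lambda=1$ and $f=\un$
gives $G_1J\un=\un$.

(a) By \eqref{M-series}, the matrix $M(1)$ is therefore stochastic. Let $\nu$ be
an invariant probability of $M(1)$, viewed as a measure on $\N$, and set
$\sigma:=\nu PG_1$. Then $\sigma(V)<\infty$ and $\sigma J=\nu M(1)=\nu$. Since
$G_1=I+G_1Q$, we obtain
\[
\sigma P=\sigma JP+\sigma Q=\nu P+\nu PG_1Q=\sigma .
\]
Take $\pi:=\sigma/\sigma(\un)$.

(b) Choose $i<g$ such that $|f(i)|=\max_{j<g}|f(j)|$. By \eqref{key},
\[
|f|=|G_\lambda Jf|\le|f(i)|\,G_1J\un=|f(i)|\,\un .
\]
So we may assume that $f(i)=1$ and $|f|\le1$. Now
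$\lambda^n=\sum_jP^n(i,j)f(j)$ is an average of points of the closed unit disc,
and its modulus is at least~$1$. This forces $f(j)=\lambda^n$ whenever
$P^n(i,j)>0$. Taking $j=i$ and using aperiodicity, we get $\lambda=1$.
Irreducibility then gives $f=\un$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pro-C}]
Let $\pi$ be given by Lemma~\ref{lem}, and set $T:=P-\Pi$. Since
$P\Pi=\Pi P=\Pi^2=\Pi$, we have $T^n=P^n-\Pi$ for $n\ge1$. The right-hand side of
\eqref{rate} is less than $1$ because $\cZ$ is finite. So it is enough to show
that it equals the spectral radius $r(T)=\lim_n\|T^n\|^{1/n}$. We check that
$r(T)\ge\delta$ and that the spectrum of $T$ in $\Omega$ is $\cZ$.

A walk started at $i\ge ng$ makes its first $n$ steps from states $\ge g$. Thus
$(T^nV)(i)=\delta^nV(i)-\pi(V)$ for such $i$. Dividing by $V(i)$ and letting
$i\to\infty$, we get $\|T^n\|\ge\delta^n$, hence $r(T)\ge\delta$.

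Now let $\lambda\in\Omega$. From $T=Q+(JP-\Pi)$ we get
\[
G_\lambda(\lambda I-T)=\lambda I-K,\qquad\text{where }K:=G_\lambda(JP-\Pi)
\text{ has finite rank.}
\]
If $\lambda I-K$ is injective, then it is surjective. Indeed it maps the
finite-dimensional range of $K$ onto itself, so for each $h\in\cB_\gamma$ we can
solve $(\lambda I-K)u=Kh$, and then $(\lambda I-K)(h+u)=\lambda h$. Since
$G_\lambda$ is invertible, $\lambda$ is in the spectrum of $T$ if and only if
$Tf=\lambda f$ for some nonzero $f\in\cB_\gamma$. As $\pi(Tf)=0$ and
$\lambda\ne0$, this equation is equivalent to
\[
Pf=\lambda f\quad\text{and}\quad\pi(f)=0 .
\]
For $|\lambda|\ge1$ there is no nonzero solution, by Lemma~\ref{lem}(b). For
$\lambda\in\Lambda$ the second equation follows from the first one, since
$\pi(f)=\pi(Pf)=\lambda\,\pi(f)$. Hence the spectrum of $T$ in $\Omega$ is $\cZ$.
\end{proof}

\begin{rem}[Correspondence with the statements of \cite{HL14a}]
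Take $\gamma=\widehat\gamma$. Proposition~\ref{pro-A} contains
\cite[Prop.~3.4]{HL14a} and adds that $\eta=g$, so the preliminary test
$\eta\le g$ of the original procedure can be dropped. Corollary~4.1 of
\cite{HL14a} asks for $\binom{g}{\eta}=1$ polynomial $\cR_{\mu,1}$ for each
pattern $\mu$ of multiplicities. By Proposition~\ref{pro-B}, one may take
$\cR_{\mu,1}:=\cR$ for all $\mu$. Proposition~\ref{pro-C} is then
\cite[Cor.~4.2]{HL14a}.
\end{rem}

The proof of (A)--(C) is complete. The following examples only illustrate it.

\subsection{The birth-and-death case $g=d=1$}

Let $(a_{-1},a_0,a_1):=(p,r,q)$ with $p>q>0$, and let $P(0,0)=a$, $P(0,1)=1-a$
with $a\in(0,1)$. For $S=z-x$, the matrix $M_S$ is the number $a+(1-a)x$. The
roots of $E_\lambda$ satisfy $z_1+z_2=(\lambda-r)/q$ and $z_1z_2=p/q$, so
\[
\cR(\lambda)=\prod_{i=1}^2\big(\lambda-a-(1-a)z_i\big)
=\frac{1-\lambda}{q}\,\big[(\lambda-a)(1-a-q)+p(1-a)\big].
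\]
If $a+q=1$, then $\cZ$ is empty. Otherwise the only candidate is
$\lambda_a:=a+(1-a)x_a$, where $x_a:=p/(a+q-1)$ is a root of $E_{\lambda_a}$. Then
$\rho_V(P)=|\lambda_a|$ if $\lambda_a\in\Lambda$ and $|x_a|<\gamma$. In all other
cases $\rho_V(P)=\delta$. For $\gamma=\sqrt{p/q}$, these conditions are solved in
terms of $a$ in \cite[Prop.~4.1]{HL14a}.

\subsection{A non-reversible RW with $g=2$ and $d=1$}

The example of \cite[Sect.~4.2]{HL14a} has
$(a_{-2},a_{-1},a_0,a_1)=(1/2,1/3,0,1/6)$ and
\[
P(0,0)=a,\quad P(0,1)=1-a,\quad P(1,0)=b,\quad P(1,2)=1-b,
\qquad a,b\in(0,1).
\]
For $\lambda\in\Omega$, the cubic $6E_\lambda=z^3-6\lambda z^2+2z+3$ has exactly
one root $y$ with $|y|>\gamma$. Writing $s:=(2y+3)/y^2$, we have
\[
\lambda=\phi(y),\qquad S_\lambda=z^2-sz-3/y,\qquad
M(\lambda)=\begin{pmatrix}a&1-a\\ b+3(1-b)/y&(1-b)s\end{pmatrix}.
\]
Thus $y^4\Delta(\phi(y))$ is a polynomial of degree $6$ in $y$. The set $\cZ$
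consists of the values $\phi(y)\in\Lambda$ at those of its roots which satisfy
$|y|>\gamma$. The same formula covers the case where $S_\lambda$ has a double
root.

\subsection{A degenerate RW with $g=d=2$}

Let $a_{-2}:=4/5$, $a_2:=1/5$, and
\[
P(i,1)=P(i,2)=2/5,\qquad P(i,3)=1/5\qquad\text{for } i=0,1 .
\]
This kernel is irreducible, and it is aperiodic since $P(1,1)>0$. Take
$\gamma=\widehat\gamma=\sqrt2$, so that $\delta=4/5$. The two rows of $M_S$ are
equal. Hence $\det(\lambda I_2-M_S)=\lambda(\lambda-r_S(1))$, where $r_S$ is the
remainder of $(2z+2z^2+z^3)/5$ modulo $S$. The six factors $S_A$ of
$5E_\lambda=z^4-5\lambda z^2+4$ come in three pairs:
\[
\begin{array}{l|l|l}
S_A & \text{parameter} & \det(\lambda I_2-M_{S_A})\\ \hline
z^2-w & w^2-5\lambda w+4=0 & \lambda(5\lambda-2-3w)/5\\
z^2-sz-2 & s^2=5\lambda-4 & -4\lambda(s+1)/5\\
z^2-sz+2 & s^2=5\lambda+4 & 0
\end{array}
\]
Therefore $m=2$, and $\cR$ is the product of the four determinants in the first
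two lines:
\[
\cR(\lambda)=\tfrac{32}{25}\,\lambda^4(1-\lambda)^2(5\lambda+4).
\]
It has no root in $\Lambda$, so $\rho_V(P)=4/5$.

\begin{rem}[Discussion on the successive resultants]
For the pattern $\mu=(1,1)$, the elimination in the proof of
\cite[Cor.~4.1]{HL14a} starts, up to sign, from the polynomial
\[
\frac{1}{z_2-z_1}\,
\det\Big(\lambda z_k^i-\sum_jP(i,j)z_k^j\Big)_{i=0,1;\ k=1,2}
=\det\big(\lambda I_2-M_{(z-z_1)(z-z_2)}\big),
\]
and takes its resultants with $E_\lambda(z_2)$ and then with $E_\lambda(z_1)$. By
the last line of the table, for every $\lambda$ this polynomial vanishes at some
pair of roots of $E_\lambda$. The final resultant is thus identically zero, and
the set of candidates denoted by $\Lambda_{(1,1)}$ in \cite{HL14a} is the whole
annulus $\Lambda$. This does not affect Formula~\eqref{rate}, but it explains why
the factor $t^m$ is removed in the definition of $\cR$. Similar degeneracies are
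known for block Toeplitz matrices, see \cite{KS25}.
\end{rem}

\end{document}
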